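\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DIS}{\textsf{DIS}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\bx}{\operatorname{box}}
\newcommand{\sign}{\operatorname{sign}}

\title{Conflict-Free Coloring for Boxes:\\ How Much Low Dimensionality Helps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ points in $\R^d$ must be colored so that, in every axis-parallel box containing some of them, some color occurs exactly once. How many colors are needed? This is the \emph{conflict-free coloring} problem for boxes.

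In the plane, $n^{o(1)}$ colors were recently shown to suffice. In higher dimensions, the known methods use $n^{1-\epsilon}$ colors, where $\epsilon$ is halved by each additional dimension. We show that the true dependence on the dimension is $\epsilon=\Theta(1/d)$. For every fixed $d\ge2$, a conflict-free coloring with $O(n^{1-1/d})$ colors can be found in polynomial time, and some point sets require $\Omega(n^{1-21/d})$ colors.

The same law governs the \emph{discrete independent set} problem, which asks for a heaviest set of points with at most one in each of a given family of boxes. We approximate it within $\tilde O(n^{1-1/d})$ and prove that it is hard to approximate within $n^{1-23/d}$. The algorithms develop a decomposition into antichains that Chalermsook, Elbassioni, Nanongkai and Sun used for geometric pricing.
\end{abstract}

\section{Introduction}

We study two problems on a set $P$ of $n$ points in $\R^d$, where $d$ is fixed. A \emph{box} is a product of $d$ closed intervals. A coloring of $P$ is \emph{conflict-free} if, for every box $B$ that meets $P$, some color occurs exactly once in $B\cap P$. Let $f_d(n)$ be the smallest number of colors that suffices for every $P$. In the \emph{$d$-dimensional discrete independent set problem} ($d$-\DIS), we are also given non-negative weights on the points and a family $\mathcal B$ of boxes. The goal is to find a subset of $P$ of maximum weight with at most one point in each box of $\mathcal B$.

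If $d$ is unbounded, the geometry is of no help. Every subset of the unit vectors in $\R^n$ is cut out by a box, so $n$ colors may be needed, and \DIS{} contains the independent set problem in arbitrary graphs. For fixed $d$, a sublinear number of colors suffices, and the saving is measured by
\[
\epsilon(d)=\sup\{\epsilon : f_d(n)=O(n^{1-\epsilon})\}.
\]

Conflict-free colorings were introduced by Even, Lotker, Ron and Smorodinsky~\cite{ELRS} to model frequency assignment, and the case of boxes goes back to that paper and to Har-Peled and Smorodinsky~\cite{HS}. In the plane, the bound $O(\sqrt n)$ was improved to $O(n^{0.382})$ by Ajwani et al.~\cite{AEGR}, to $O(n^{0.368})$ by Chan~\cite{Chan}, and very recently to $\exp(O(\log n/\log\log n))$~\cite{Sub}. Hence $\epsilon(2)=1$.

Higher dimensions have been handled by reduction to the plane. Applying the Erd\H{o}s--Szekeres theorem $d-2$ times leaves $n^{1/2^{d-2}}$ points that behave like a planar set. Chan's bound is $f_d(n)=O(n^{1-0.632/2^{d-2}})$, and the new planar theorem improves this to $n^{1-1/2^{d-2}+o(1)}$. No further progress in the plane can improve this exponent. From below, Jin, Kwan and Lichev~\cite{JKL} proved $f_d(n)\ge(\log n)^{d-1-o(1)}$. These results leave open whether $\epsilon(d)$ decays exponentially, polynomially, or not at all.

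\subsection{Our Results and Techniques}

We show that $\epsilon(d)=\Theta(1/d)$. In what follows, $O_d$ and $\Omega_d$ hide factors that depend only on $d$, and $\tilde O_d$ also hides a factor $(\log n)^{O_d(1)}$. Logarithms have base 2.

\begin{theorem}\label{thm:upper}
For every $d\ge2$, a conflict-free coloring of $n$ points in $\R^d$ with $O_d(n^{1-1/d})$ colors can be computed in deterministic polynomial time. Moreover, $d$-\DIS{} has a randomized polynomial-time $\tilde O_d(n^{1-1/d})$-approximation algorithm.
\end{theorem}

The coloring bound improves on the reduction to the plane for every $d\ge4$, and by a polynomial factor for every $d\ge5$. For $d\le3$ the earlier bounds remain better.

Our starting point is the idea behind the sublinear approximation algorithms of Chalermsook, Elbassioni, Nanongkai and Sun~\cite{CENS} for geometric pricing. They split the points into antichains, localize the instance with a small net, and recurse, using the fact that an antichain has in effect one dimension fewer. Each round costs them a factor of four in the saving, so their saving is also exponentially small in $d$.

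We change this scheme in two ways. First, we use antichains in all $2^d$ directions, and we measure progress by the number of directions in which comparable pairs survive. Second, we combine the solutions of many sub-instances instead of keeping the best one. Our net is a grid whose width is chosen separately for each point. It is fine enough that cells become antichains in a new direction, and coarse enough that cells far apart in every coordinate do not interact. With $r$ slabs per coordinate, we can use about $r$ cells at once, each with about $n/r^d$ points or more. Since $r\cdot(n/r^d)^{1/d}=n^{1/d}$, a round costs nothing in the exponent.

\paragraph{Lower bound}
The saving $1/d$ is optimal up to an absolute constant factor.

\begin{theorem}\label{thm:lower}
For every $d\ge3$, we have $f_d(n)=\Omega_d\big(n^{1-21/(d+19)}\big)$. Consequently,
\[
\frac1d\le\epsilon(d)\le\frac{21}{d+19}.
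\]
\end{theorem}

Each point of the construction is a sequence of words, obtained by alternately erasing and refilling random letters. Consecutive words are sorted from opposite ends to give the coordinates. This lets us bound the size of a color class by a product of norms of $3\times2$ matrices.

\paragraph{Hardness}
The same construction can carry instances of the independent set problem.

\begin{theorem}\label{thm:hard}
Let $d\ge3$. Unless $\mathsf{NP}\subseteq\mathsf{BPP}$, there is no randomized polynomial-time $n^{1-23/(d+21)}$-approximation algorithm for $d$-\DIS. This holds even if all weights are $1$ and every given box contains exactly two points.
\end{theorem}

\paragraph{Orthants}
The ranges in~\cite{CENS} are orthants $\{x: x[j]\ge c[j]\text{ for all }j\}$. For conflict-free coloring with respect to orthants, Chan~\cite{Chan} obtained $O(n^{1-0.632/(2^{d-3}-0.368)})$ colors for $d\ge4$. Here too the true saving is $\Theta(1/d)$ (Appendix~\ref{app:orthants}). Table~\ref{tab} summarizes our bounds.

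\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
\textbf{Problem} & \textbf{Upper bound} & \textbf{Lower bound}\\
\hline
Number of colors, boxes & $O_d(n^{1-1/d})$ & $\Omega_d(n^{1-21/d})$\\
Number of colors, orthants & $\tilde O_d(n^{1-1/(d-1)})$ & $\Omega_d(n^{1-42/d})$\\
Approximation ratio of $d$-\DIS & $\tilde O_d(n^{1-1/d})$ & $n^{1-23/d}$ unless $\mathsf{NP}\subseteq\mathsf{BPP}$\\
\hline
\end{tabular}
\caption{Our bounds for large constant $d$.}\label{tab}
\end{table}

\subsection{Related Work}

Smorodinsky~\cite{Survey} surveys conflict-free coloring. We use the standard reduction to independent sets in Delaunay graphs~\cite{ELRS,HS}. In the plane, grids and the extreme points of their cells were already used by Ajwani et al.~\cite{AEGR} and Chan~\cite{Chan}. Chan also showed how coloring bounds give approximation algorithms for \DIS, and our rounding step follows that connection. The authors of~\cite{CENS} remark that their method resembles Chan's, but they do not study either of our problems.

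Chen, Pach, Szegedy and Tardos~\cite{CPST} showed that Delaunay graphs with respect to rectangles can have independence number $o(n)$. Tomon~\cite{Tomon} gave polylogarithmic lower bounds on the chromatic number in dimension $d$, and Jin, Kwan and Lichev~\cite{JKL} showed that it is $(\log n)^{d-1+o(1)}$ for uniformly random points. See~\cite{Tomon26a,Tomon26b} for recent related constructions. The Delaunay graph is a union of $2^{d-1}$ Hasse diagrams. Each of these is triangle-free and hence $O(\sqrt n)$-colorable, so for large $d$ no single Hasse diagram can give Theorem~\ref{thm:lower}.

Three ideas in Section~\ref{sec:lower} come from other areas. Taking a random sample from a structure with few maximal independent sets is the method of Berman and Schnitger~\cite{BS}, and is closely related to the Ramsey constructions of Alon and R\"odl~\cite{AR}. Conditioning on a prefix of one word and a suffix of another is familiar from the sum identity of Csisz\'ar and K\"orner~\cite{CK}. The case distinction in our soundness proof is taken from Zhu's proof of the fractional Hedetniemi conjecture~\cite{Zhu}.

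\section{Coloring Algorithm (Proof of Theorem~\ref{thm:upper})}\label{sec:alg}

To \emph{normalize} a set of $n$ points, we replace each coordinate by its rank in $[n]=\{1,\dots,n\}$, breaking ties arbitrarily. A subset that was cut out by a box, or by an orthant, is still cut out by one. We may therefore assume that no two points agree in any coordinate.

Let $\bx(p,q)$ be the smallest box containing $p$ and $q$. For an integer $k\ge1$, let $D_k(P)$ be the graph on $P$ in which $p$ and $q$ are adjacent if $\bx(p,q)$ contains fewer than $k$ points of $P\setminus\{p,q\}$. Thus $D_1(P)$ is the \emph{Delaunay graph}. This section proves the following statement.

\begin{theorem}\label{thm:is}
For every $d\ge2$, there is a deterministic polynomial-time algorithm that, given $P$ and $k$, finds an independent set of $D_k(P)$ of size $\Omega_d\big(n^{1/d}/k^{2^d}\big)$.
\end{theorem}

Theorem~\ref{thm:upper} follows by taking $k=1$ for the coloring and $k=O_d(\log n)$ for $d$-\DIS. These two deductions are in Appendices~\ref{app:color} and~\ref{app:dis}.

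\subsection{Independence-preserving Decomposition}

We first describe when solutions of sub-instances can be combined.

\begin{definition}
Disjoint non-empty sets $Q_1,\dots,Q_m\subseteq P$ are \emph{separated} if no edge of $D_k(P)$ joins two different sets.
\end{definition}

\begin{observation}\label{obs:union}
If $Q\subseteq P$, every independent set of $D_k(Q)$ is independent in $D_k(P)$. Hence, if $Q_1,\dots,Q_m$ are separated and $I_i$ is independent in $D_k(Q_i)$ for each $i$, then $\bigcup_i I_i$ is independent in $D_k(P)$.
\end{observation}

This holds because adding points cannot decrease the number of points in a box.

Next we define our measure of progress. For a \emph{pattern} $\sigma\in\{-1,1\}^d$, write $p\prec_\sigma q$ if $\sign(q[j]-p[j])=\sigma[j]$ for all $j$. This is a strict partial order. Let
\[
\Sigma(P)=\{\sigma : p\prec_\sigma q\text{ for some }p,q\in P\}.
\]
This set is closed under negation, and it is empty only if $|P|\le1$. We call $P$ an \emph{antichain} if some pattern is missing from $\Sigma(P)$. Since there are no ties, normalizing a subset $Q$ changes neither $\Sigma(Q)$ nor $D_k(Q)$.

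Let $P$ be normalized and let $t\in[n]$. The \emph{$t$-cell} of a point $p$ is the vector $(\lceil p[1]/t\rceil,\dots,\lceil p[d]/t\rceil)$. Let $M_t$ be the number of $t$-cells occupied by $P$. The next lemma is the form in which an antichain loses a dimension.

\begin{lemma}\label{lem:cells}
We have $M_t\le(2n/t)^d$. If $P$ is an antichain, then $M_t\le d\,(2n/t)^{d-1}$.
\end{lemma}

\begin{proof}
All cells lie in $[r]^d$, where $r=\lceil n/t\rceil\le2n/t$. This gives the first bound. Suppose that $\sigma\notin\Sigma(P)$. Two cells $a$ and $a+i\sigma$ with $i\ge1$ cannot both be occupied, since their points would be comparable in $\prec_\sigma$. The set $[r]^d$ is covered by $r^d-(r-1)^d\le dr^{d-1}$ lines of direction $\sigma$, and each contains at most one occupied cell.
\end{proof}

\subsection{Algorithm}

Let $P$ be normalized, with $n\ge2$. One round of the algorithm has four steps. Step 1 assigns a scale to every point. Step 2 divides $P$ into classes and cuts each class into antichains with fewer patterns than $P$. Steps 3 and 4 select, within each class, many large antichains that are separated.

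\paragraph{\underline{Step 1:} Choosing a scale for each point}
For $p\in P$ and $\sigma\in\Sigma(P)$, list the distances $\|q-p\|_\infty$ over all $q\in P$ with $p\prec_\sigma q$. Let $\rho_\sigma(p)$ be the $k$-th smallest entry, counted with multiplicity, and let $\rho_\sigma(p)=n$ if there are fewer than $k$ entries. Choose $\sigma(p)\in\Sigma(P)$ to maximize $\rho_\sigma(p)$. The \emph{scale} of $p$ is the power of two $t(p)\in[n]$ such that
\[
t(p)\le\rho_{\sigma(p)}(p)<2t(p).
\]
The right-hand inequality restricts the edges at $p$.

\begin{lemma}\label{lem:far}
If $|p[j]-q[j]|\ge2t(p)$ for every $j$, then $p$ and $q$ are not adjacent in $D_k(P)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the pattern with $p\prec_\sigma q$. Then $\sigma\in\Sigma(P)$, so
\[
\rho_\sigma(p)<2t(p)\le|p[j]-q[j]|<n\qquad\text{for every }j.
\]
Since $\rho_\sigma(p)<n$, there are $k$ points $x\in P$ with $p\prec_\sigma x$ and $\|x-p\|_\infty\le\rho_\sigma(p)$. Each lies strictly between $p$ and $q$ in every coordinate.
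\end{proof}

\paragraph{\underline{Step 2:} Cutting into antichains}
Let $h(p)$ be the number of points $q\in P$ that have the same $t(p)$-cell as $p$ and satisfy $p\prec_{\sigma(p)}q$. These points are at distance at most $t(p)-1<\rho_{\sigma(p)}(p)$ from $p$. Hence $0\le h(p)\le k-1$.

Partition $P$ into \emph{classes} according to the triple $(t(p),\sigma(p),h(p))$. There are at most $\log(2n)$ scales and at most $2^dk$ classes of each scale. Partition each class of scale $t$ into \emph{pieces} according to the $t$-cell.

\begin{lemma}\label{lem:piece}
Every piece $Q$ is an antichain, and $|\Sigma(Q)|\le|\Sigma(P)|-2$.
\end{lemma}

\begin{proof}
Let $Q$ belong to the class $(t,\sigma,h)$, and suppose that $p\prec_\sigma q$ for some $p,q\in Q$. By transitivity, every point counted by $h(q)$ is counted by $h(p)$. The point $q$ is counted by $h(p)$ but not by $h(q)$. This contradicts $h(p)=h(q)$. Thus $\Sigma(Q)\subseteq\Sigma(P)\setminus\{\sigma,-\sigma\}$, and both $\sigma$ and $-\sigma$ belong to $\Sigma(P)$.
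\end{proof}

\paragraph{\underline{Step 3:} Discarding small pieces}
Consider a class of scale $t$ with $\theta n$ points. Discard its pieces with fewer than $\theta n/(2M_t)$ points. The class has at most $M_t$ pieces, so at least $\theta n/2$ of its points remain.

\paragraph{\underline{Step 4:} Selecting separated pieces}
While the class has a remaining piece, select one, and let $a$ be its cell. Remove every remaining piece whose cell $a'$ satisfies $|a[j]-a'[j]|\le2$ for at least one $j$. This includes the selected piece.

\begin{lemma}\label{lem:select}
In a class of scale $t$ with $\theta n$ points, at least $\theta n/(10dt)$ pieces are selected. They are separated, and each has at least $\theta n/(2M_t)$ points.
\end{lemma}

\begin{proof}
Since $P$ is normalized, at most $t$ points have any given value of $\lceil p[j]/t\rceil$. One iteration therefore removes at most $5dt$ points, which gives the number of selected pieces. The cells of two selected pieces differ by at least $3$ in every coordinate. Their points thus differ by more than $2t$ in every coordinate and are non-adjacent by Lemma~\ref{lem:far}. The size bound comes from Step 3.
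\end{proof}

We recurse on all selected pieces, as shown in Algorithm~\ref{alg}. By Observation~\ref{obs:union}, the output is independent in $D_k(P)$. By Lemma~\ref{lem:piece}, the recursion has depth at most $2^{d-1}$. The inputs of the calls at any one depth are disjoint, so the running time is polynomial.

\begin{algorithm}[h]
\caption{\textsf{INDEPENDENT}$(P,k)$}\label{alg}
\begin{algorithmic}[1]
\STATE If $|P|=1$, return $P$.
\STATE Normalize $P$, and compute the classes and their pieces (Steps 1 and 2).
\FOR{each class $C$}
\STATE Select pieces $Q_1,\dots,Q_m$ of $C$ (Steps 3 and 4).
\STATE Let $I_C=\bigcup_{i=1}^m\textsf{INDEPENDENT}(Q_i,k)$.
\ENDFOR
\RETURN a largest set $I_C$.
\end{algorithmic}
\end{algorithm}

\subsection{Size of the Output}

We first analyze the algorithm on antichains, where Lemma~\ref{lem:cells} gives a better exponent. This gain will absorb the logarithmic factors in the general case. Put $L(n)=40d^2\big(2^dk\log(2n)\big)^2$.

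\begin{lemma}\label{lem:antichain}
If $P$ is an antichain of $n\ge1$ points with $|\Sigma(P)|\le2\ell$, then Algorithm~\ref{alg} returns at least $n^{1/(d-1)}/L(n)^\ell$ points.
\end{lemma}

\begin{proof}
We use induction on $\ell$. The claim is clear for $n=1$, which covers $\ell=0$. Let $n\ge2$, and take a largest class, with scale $t$ and $\theta n$ points. Then $\theta\ge1/(2^dk\log(2n))$. By Lemmas~\ref{lem:cells} and~\ref{lem:select}, every selected piece $Q$ of this class satisfies
\[
|Q|^{1/(d-1)}\ge\left(\frac{\theta n}{2d\,(2n/t)^{d-1}}\right)^{1/(d-1)}\ge\frac{\theta}{2d}\cdot\frac{t}{2n}\cdot n^{1/(d-1)}.
\]
By Lemma~\ref{lem:piece} and induction, the call on $Q$ returns at least $|Q|^{1/(d-1)}/L(n)^{\ell-1}$ points. The class therefore yields at least
\[
\frac{\theta n}{10dt}\cdot\frac{\theta t}{4dn}\cdot\frac{n^{1/(d-1)}}{L(n)^{\ell-1}}
=\frac{\theta^2}{40d^2}\cdot\frac{n^{1/(d-1)}}{L(n)^{\ell-1}}
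\ge\frac{n^{1/(d-1)}}{L(n)^{\ell}}
\]
points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:is}]
Let $\beta=2/(2d-1)$ and $\kappa=\beta-1/d$. Then $\beta<1/(d-1)$ and $0<\kappa\le1/d$. Below, $c_1$ and $c_2$ are positive constants depending only on $d$. By Lemma~\ref{lem:antichain} with $\ell=2^{d-1}-1$, the algorithm returns at least $c_1k^{2-2^d}|Q|^\beta$ points on any antichain $Q$.

Now let $P$ be arbitrary, with $n\ge2$, and let $I$ be the output. Consider any class, with scale $t$ and $\theta n$ points, and put $y_t=t^d/n^{d-1}$. By Lemma~\ref{lem:select}, the number of its selected pieces is at least
\[
\frac{\theta n}{10dt}=\frac{\theta}{10d}\,n^{1/d}\,y_t^{-1/d}.
\]
Each is an antichain. It is non-empty, and by Lemmas~\ref{lem:cells} and~\ref{lem:select} it has at least $\theta y_t/2^{d+1}$ points. So it has at least $\theta\max(1,y_t)/2^{d+1}$ points. Since $\theta^\beta\ge\theta$, we obtain
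\[
|I|\ge c_2k^{2-2^d}\theta^2n^{1/d}\,y_t^{-1/d}\max(1,y_t)^\beta
\ge c_2k^{2-2^d}\theta^2n^{1/d}\max(y_t,1/y_t)^\kappa .
\]
Solve this for $\theta$ and sum over all classes. The fractions $\theta$ add up to $1$, so
\[
1\le\left(\frac{|I|\,k^{2^d-2}}{c_2\,n^{1/d}}\right)^{1/2}\cdot2^dk\sum_t\max(y_t,1/y_t)^{-\kappa/2}.
\]
As $t$ ranges over powers of two, the numbers $y_t$ form a geometric progression with ratio $2^d$. The sum is therefore at most $2/(1-2^{-d\kappa/2})$. Hence $|I|=\Omega_d(n^{1/d}/k^{2^d})$.
\end{proof}

\section{Lower Bound and Hardness}\label{sec:lower}

Theorems~\ref{thm:lower} and~\ref{thm:hard} use the same construction. Fix $d\ge3$ and put $g=\lfloor2(d-1)/3\rfloor$. Then $g\ge1$, and
\begin{equation}\label{eq:g}
g+1+\lceil g/2\rceil\le d,\qquad g\ge(2d-4)/3.
\end{equation}

\subsection{Tracks and Their Embedding}

Let $K\ge1$. A \emph{binary word} $u\in\{0,1\}^K$ and a \emph{ternary word} $z\in\{0,1,*\}^K$ are \emph{consistent} if $z_s\in\{u_s,*\}$ for every $s\in[K]$. A \emph{track} is a sequence $x=(x^0,\dots,x^g)$ of words in which $x^i$ is binary for even $i$ and ternary for odd $i$, and consecutive words are consistent.

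For $e\in[g]$, \emph{link} $e$ of the track consists of $x^{e-1}$ and $x^e$. We write $z^e$ for its ternary word and $u^e$ for its binary word. The \emph{context} of $x$ at $(e,s)$ is
\[
c_{e,s}(x)=\big(e,\ s,\ z^e_1\cdots z^e_{s-1},\ u^e_{s+1}\cdots u^e_K\big),
\]
and we say that $x$ \emph{shows} the letter $z^e_s$ in this context. The total number of contexts is $g\sum_{s=1}^K3^{s-1}2^{K-s}<g3^K$. Two tracks \emph{clash at link $e$} if one shows $0$ and the other shows $1$ in the same context of link $e$.

\begin{lemma}\label{lem:embed}
Given tracks $x_1,\dots,x_n$, not necessarily distinct, we can compute in polynomial time distinct points $p_1,\dots,p_n\in\R^d$ with the following property. If $x_a$ and $x_b$ clash at some link, then $\bx(p_a,p_b)$ contains none of the other points.
\end{lemma}

\begin{proof}
Each coordinate of $p_a$ is the rank of $a$ in a linear order on $[n]$. For each even $i\in\{0,\dots,g\}$ we use one order. It sorts the words $x^i_a$ lexicographically, \emph{reading from the last letter to the first}, and breaks ties by index. For each odd $i$ we use two orders, both of which sort the words $x_a^i$ lexicographically from the first letter to the last.
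\begin{itemize}
\item The first uses $0<1<*$ and breaks ties by increasing index.
\item The second uses $*<0<1$ and breaks ties by decreasing index.
\end{itemize}
This gives $g+1+\lceil g/2\rceil\le d$ coordinates. Any remaining coordinate of $p_a$ is set to $a$.

The two orders for an odd $i$ have the following property.
\begin{itemize}
\item[(P)] An index $a$ precedes $b$ in both orders if and only if the two ternary words differ and, at the first position where they do, $a$ has the letter $0$ and $b$ has the letter $1$.
\end{itemize}

Suppose that $x_a$ shows $0$ and $x_b$ shows $1$ in a common context at $(e,s)$. Suppose also that a third point $p_w$ lies in $\bx(p_a,p_b)$. We look only at the two words of link $e$ and their three orders.

The index $w$ lies between $a$ and $b$ in the order of the binary words. Hence all three binary words agree in the positions after $s$. Also, $a$ precedes $w$ and $w$ precedes $b$ in both orders of the ternary words. Hence all three ternary words agree in the positions before $s$, and the ternary word of $w$ has $0$ or $1$ in position $s$.

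If it has $0$, apply (P) to $a$ and $w$. Their ternary words first differ at a position $s'>s$, where they have the letters $0$ and $1$. By consistency, their binary words also differ at $s'$, a contradiction. If it has $1$, the same argument applies to $w$ and $b$.
\end{proof}

\subsection{Random Tracks}

A \emph{random track} is generated as follows. The word $x^0$ is uniform. From a binary word, we obtain the next word by replacing each letter by $*$ independently with probability $1/2$. From a ternary word, we obtain the next word by replacing each $*$ by an independent fair bit.

A \emph{rule} $\phi$ assigns a forbidden letter $\phi(c)\in\{0,1\}$ to every context $c$. A track $x$ \emph{respects $\phi$ at link $e$} if $z^e_s\ne\phi(c_{e,s}(x))$ for every $s$. Let
\[
\lambda=\sqrt{(2+\sqrt2)/4}.
\]
Since $\lambda^2<0.854$ and $0.854^7<1/3$, we have $\lambda<3^{-1/14}$.

\begin{lemma}\label{lem:norm}
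For every rule $\phi$ and every $E\subseteq[g]$, a random track respects $\phi$ at all links in $E$ with probability at most $\lambda^{K|E|}$.
\end{lemma}

\begin{proof}
In a random track, a letter of a binary word has distribution $(1/2,1/2)$. A letter of a ternary word has distribution $(1/4,1/4,1/2)$ on $0,1,*$. Let $\pi$ denote the resulting product distribution on words of either kind. At one position of one link, each of the four consistent pairs of letters has probability $1/4$. Dividing each joint probability by the square root of the product of its marginals gives the matrix
\[
A=\begin{pmatrix}1/\sqrt2&0\\0&1/\sqrt2\\1/2&1/2\end{pmatrix},
\]
with rows indexed by $0,1,*$ and columns by $0,1$. The words of a track form a Markov chain, so the probability of any sequence $x$ of words is
\begin{equation}\label{eq:prob}
\sqrt{\pi(x^0)\,\pi(x^g)}\ \prod_{e=1}^g\prod_{s=1}^KA(z^e_s,u^e_s).
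\end{equation}
This is zero if $x$ is not a track.

For $b\in\{0,1\}$, let $A^{(b)}$ be $A$ with row $b$ replaced by zeros. Then
\[
A^{\mathsf T}A=\frac14\begin{pmatrix}3&1\\1&3\end{pmatrix},\qquad
(A^{(1)})^{\mathsf T}A^{(1)}=\frac14\begin{pmatrix}3&1\\1&1\end{pmatrix}.
\]
The largest eigenvalues of these matrices are $1$ and $\lambda^2$. So the operator norms are $\|A\|=1$ and, by symmetry, $\|A^{(0)}\|=\|A^{(1)}\|=\lambda$.

For a context $c$, let $A_c=A^{(\phi(c))}$ if the link of $c$ is in $E$, and let $A_c=A$ otherwise. Define a matrix $T_e$, with rows indexed by ternary words and columns by binary words, by
\[
T_e(z,u)=\prod_{s=1}^KA_{(e,\,s,\,z_1\cdots z_{s-1},\,u_{s+1}\cdots u_K)}(z_s,u_s).
\]
Put $S_e=T_e$ for odd $e$ and $S_e=T_e^{\mathsf T}$ for even $e$. By~\eqref{eq:prob}, the probability we want equals $\langle\sqrt\pi,\,S_g\cdots S_1\sqrt\pi\rangle$. Both vectors $\sqrt\pi$ have length $1$, so this is at most $\prod_e\|T_e\|$.

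To bound $\|T_e\|$, we convert $u$ into $z$ one position at a time. Let $W_s=\{0,1,*\}^s\times\{0,1\}^{K-s}$. Define a matrix $T_{e,s}$ with rows indexed by $W_s$ and columns by $W_{s-1}$. Its entry at $(w',w)$ is zero unless $w'$ and $w$ agree outside position $s$. If they do, their common letters specify a context $c$ at $(e,s)$, and the entry is $A_c(w'_s,w_s)$. We have
\[
T_e=T_{e,K}\cdots T_{e,1},
\]
because the only intermediate indices that can contribute to the entry $(z,u)$ are the words $z_1\cdots z_su_{s+1}\cdots u_K$. After permuting rows and columns, $T_{e,s}$ is block diagonal, with one block $A_c$ for each context $c$ at $(e,s)$. Its norm is thus $\lambda$ if $e\in E$, and $1$ otherwise. Hence $\prod_e\|T_e\|\le\lambda^{K|E|}$.
\end{proof}

We pass from probabilities to finite sets by a standard union bound.

\begin{lemma}\label{lem:sample}
Consider at most $2^N$ events in a probability space, each of probability at most $\delta$, and take $n$ independent samples. With probability at least $7/8$, every one of the events contains at most $N+2\delta n+3$ samples.
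\end{lemma}

\begin{proof}
The number $X$ of samples in one event satisfies $\mathbf E[2^X]\le(1+\delta)^n\le2^{2\delta n}$. By Markov's inequality, $X$ exceeds the stated bound with probability at most $2^{-N-3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $n\ge2$, put $m=n^{14/(14+g)}$, and let $K$ be the smallest integer with $3^K\ge m$. There are at most $2^{g3^K}\le2^{3gm}$ rules. By Lemma~\ref{lem:norm}, a random track respects a given rule at all links with probability at most
\[
\lambda^{gK}\le m^{-g/14}=m/n.
\]
By Lemma~\ref{lem:sample}, there are tracks $x_1,\dots,x_n$ such that each rule is respected at all links by at most $(3g+2)m+3$ of them. Embed these tracks by Lemma~\ref{lem:embed}.

Consider a color class of a conflict-free coloring of the resulting points. No two of its tracks clash, since a box with exactly two points must contain two colors. So in each context, one of the letters $0,1$ is shown by no track of the class. Forbidding this letter defines a rule that the whole class respects. Hence every color class has $O_d(m)$ points, and $\Omega_d(n/m)$ colors are used. Finally, $14/(14+g)\le21/(d+19)$ by~\eqref{eq:g}.
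\end{proof}

\subsection{Hardness of Approximation}\label{sec:reduction}

We reduce from the following gap problem, where $\alpha$ denotes the independence number.

\begin{theorem}[H\aa stad~\cite{Hastad}, Zuckerman~\cite{Zuckerman}]\label{thm:hz}
For every constant $\eta\in(0,1/2)$, it is $\mathsf{NP}$-hard to distinguish, given an $m$-vertex graph $G$, between $\alpha(G)\ge m^{1-\eta}$ and $\alpha(G)\le m^\eta$.
\end{theorem}

Given $G$, let $n=m^{15+g}$ and let $K$ be the smallest integer with $3^K\ge m^{14}$. A \emph{labeled track} is a track together with vertices $v^1,\dots,v^g$ of $G$, one for each link. We sample $n$ labeled tracks independently, each consisting of a random track and independent uniform labels. We embed the tracks by Lemma~\ref{lem:embed} and give every point weight $1$.

The family $\mathcal B$ contains $\bx(p_a,p_b)$ whenever, for some $e$, the tracks $x_a$ and $x_b$ clash at link $e$ and the labels $v^e_a$ and $v^e_b$ are adjacent in $G$. Each such box contains exactly two points. A set of points is therefore feasible exactly when it contains no such pair. Appendix~\ref{app:hard} shows that this instance has the gap claimed in Theorem~\ref{thm:hard}.

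\section{Open Problems}

We have determined $\epsilon(d)$ only up to a constant factor. Does $d\cdot\epsilon(d)$ converge, and if so, to which number in $[1,21]$? The exact value of $\epsilon(d)$ remains open for every $d\ge3$. In particular, we do not know whether $\epsilon(3)>1/2$.

Our reduction is randomized, because it relies on Lemma~\ref{lem:sample}. It would be interesting to obtain hardness $n^{1-O(1/d)}$ for $d$-\DIS{} assuming only $\mathsf P\ne\mathsf{NP}$.

\begin{thebibliography}{99}\small

\bibitem{AEGR} D.~Ajwani, K.~Elbassioni, S.~Govindarajan, and S.~Ray. Conflict-free coloring for rectangle ranges using $O(n^{.382})$ colors. \emph{Discrete Comput. Geom.}, 48(1):39--52, 2012.

\bibitem{AR} N.~Alon and V.~R\"odl. Sharp bounds for some multicolor Ramsey numbers. \emph{Combinatorica}, 25(2):125--141, 2005.

\bibitem{BS} P.~Berman and G.~Schnitger. On the complexity of approximating the independent set problem. \emph{Inf. Comput.}, 96(1):77--94, 1992.

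\bibitem{CENS} P.~Chalermsook, K.~Elbassioni, D.~Nanongkai, and H.~Sun. Geometric pricing: How low dimensionality helps in approximability. arXiv:1202.2840, 2012.

\bibitem{Chan} T.~M. Chan. Conflict-free coloring of points with respect to rectangles and approximation algorithms for discrete independent set. In \emph{SoCG}, pages 293--302, 2012.

\bibitem{CPST} X.~Chen, J.~Pach, M.~Szegedy, and G.~Tardos. Delaunay graphs of point sets in the plane with respect to axis-parallel rectangles. \emph{Random Struct. Algorithms}, 34(1):11--23, 2009.

\bibitem{CK} I.~Csisz\'ar and J.~K\"orner. Broadcast channels with confidential messages. \emph{IEEE Trans. Inf. Theory}, 24(3):339--348, 1978.

\bibitem{ELRS} G.~Even, Z.~Lotker, D.~Ron, and S.~Smorodinsky. Conflict-free colorings of simple geometric regions with applications to frequency assignment in cellular networks. \emph{SIAM J. Comput.}, 33(1):94--136, 2003.

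\bibitem{HS} S.~Har-Peled and S.~Smorodinsky. Conflict-free coloring of points and simple regions in the plane. \emph{Discrete Comput. Geom.}, 34:47--70, 2005.

\bibitem{Hastad} J.~H\aa stad. Clique is hard to approximate within $n^{1-\epsilon}$. \emph{Acta Math.}, 182:105--142, 1999.

\bibitem{JKL} Z.~Jin, M.~Kwan, and L.~Lichev. Colouring random Hasse diagrams and box-Delaunay graphs. arXiv:2501.12373, 2025.

\bibitem{Survey} S.~Smorodinsky. Conflict-free coloring and its applications. arXiv:1005.3616, 2010.

\bibitem{Sub} \emph{Subpolynomial coloring of rectangle Delaunay graphs}. Preprint, arXiv:2612.09149, 2026.

\bibitem{Tomon} I.~Tomon. Coloring lines and Delaunay graphs with respect to boxes. arXiv:2301.10129, 2023.

\bibitem{Tomon26a} I.~Tomon. Box-Delaunay graphs of large chromatic number. arXiv:2609.01439, 2026.

\bibitem{Tomon26b} I.~Tomon. Geometric triangle-free graphs of large chromatic number. arXiv:2610.03517, 2026.

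\bibitem{Zhu} X.~Zhu. The fractional version of Hedetniemi's conjecture is true. \emph{European J. Combin.}, 32(7):1168--1175, 2011.

\bibitem{Zuckerman} D.~Zuckerman. Linear degree extractors and the inapproximability of Max Clique and Chromatic Number. \emph{Theory of Computing}, 3:103--128, 2007.

\end{thebibliography}

\appendix
\section*{Appendix}

\section{Proofs Deferred from Section~\ref{sec:alg}}

\subsection{From independent sets to colorings}\label{app:color}

Let $P_1=P$. While $P_i$ is non-empty, compute an independent set $I_i$ of $D_k(P_i)$ by Theorem~\ref{thm:is}, give it color $i$, and put $P_{i+1}=P_i\setminus I_i$. Going from $m$ remaining points to at most $m/2$ takes $O_d(k^{2^d}m^{1-1/d})$ iterations. Since $d\ge2$, these bounds form a geometric series, and $O_d(k^{2^d}n^{1-1/d})$ colors are used in total. By Observation~\ref{obs:union}, the result is a proper coloring of $D_k(P)$.

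For $k=1$ it is also conflict-free. Let $B$ be a box that meets $P$, and let $i$ be the largest color in $B$, so that $B\cap P_i\subseteq I_i$. Suppose that $B\cap P_i$ has at least two points, and choose two of them, $p$ and $q$, to minimize $\|p-q\|_1$. A third point of $P_i$ in $\bx(p,q)$ would lie in $B$ and be closer to $p$ than $q$ is. So $p$ and $q$ are adjacent in $D_1(P_i)$, which contradicts the independence of $I_i$. Thus color $i$ occurs exactly once in $B$. This proves the first part of Theorem~\ref{thm:upper}.

\subsection{Approximation algorithm for discrete independent set}\label{app:dis}

Let $w$ be the weight function and $\opt$ the optimal weight. The boxes of $\mathcal B$ cut out at most $n^{2d}$ distinct non-empty subsets of $P$, so we may assume $|\mathcal B|\le n^{2d}$. Solve the linear program
\[
\max\sum_{p\in P}w(p)\xi_p\quad\text{subject to}\quad\sum_{p\in B\cap P}\xi_p\le1\ \ (B\in\mathcal B),\qquad0\le\xi_p\le1\ \ (p\in P).
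\]
Form $R\subseteq P$ by including each $p$ independently with probability $\xi_p$. Then $\mathbf E[w(R)]\ge\opt$.

Let $k=\lceil(2d+1)\log n\rceil+1$, and call $R$ \emph{good} if every box of $\mathcal B$ contains at most $k$ of its points. A fixed $B\in\mathcal B$ contains more than $k$ points of $R$ with probability at most
\[
\frac{1}{(k+1)!}\Big(\sum_{p\in B\cap P}\xi_p\Big)^{k+1}\le2^{-k}.
\]
So $R$ fails to be good with probability at most $1/(2n)$, in which case we return the empty set. Every single point is a feasible solution, so $w(R)\le n\cdot\opt$ always holds. The good outcomes therefore contribute at least $\opt/2$ to $\mathbf E[w(R)]$.

If $R$ is good, any two of its points in a common box of $\mathcal B$ are adjacent in $D_k(R)$. Hence every color class of a proper coloring of $D_k(R)$ is feasible. We compute the coloring of Appendix~\ref{app:color} and return its heaviest class. The expected weight is $\Omega_d\big(\opt/(k^{2^d}n^{1-1/d})\big)$. This completes the proof of Theorem~\ref{thm:upper}.

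\subsection{Orthants}\label{app:orthants}

For the upper bound, let $d\ge3$ and normalize $P$. Let $Q$ be the set of points that are maximal in the coordinatewise order. Every subset of $Q$ is an antichain. Using Lemma~\ref{lem:antichain} in place of Theorem~\ref{thm:is}, the procedure of Appendix~\ref{app:color} gives a conflict-free coloring of $Q$ with $\tilde O_d(n^{1-1/(d-1)})$ colors. Give $P\setminus Q$ one additional color. An orthant that meets $P$ also meets $Q$, so it contains a uniquely colored point.

For the lower bound, let $d\ge6$ and take the point set of Theorem~\ref{thm:lower} in dimension $\lfloor d/2\rfloor$. Map each point $p$ to $(p,-p)$, and append a zero if $d$ is odd. Every subset that was cut out by a box is now cut out by an orthant. Since $21/(\lfloor d/2\rfloor+19)\le42/d$, the number of colors needed is $\Omega_d(n^{1-42/d})$.

\section{Analysis of the Reduction (Proof of Theorem~\ref{thm:hard})}\label{app:hard}

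Let $\opt$ be the optimum of the instance built in Section~\ref{sec:reduction}. The choice of $K$ gives $3^K\le3m^{14}$ and $\lambda^K\le1/m$. We may assume that $m$ is large.

\begin{lemma}\label{lem:yes}
If $\alpha(G)\ge m^{1-\eta}$, then $\opt\ge\frac12m^{15+g-\eta g}$ with probability at least $7/8$.
\end{lemma}

\begin{proof}
Fix a maximum independent set of $G$. The points whose $g$ labels all lie in it form a feasible solution. Their number is binomial with mean at least $nm^{-\eta g}\ge m^{15}$. By Chebyshev's inequality, it is at least half its mean with probability at least $7/8$.
\end{proof}

\begin{lemma}\label{lem:no}
If $\alpha(G)\le m^\eta$, then $\opt=O_d(m^{15+\eta g})$ with probability at least $7/8$.
\end{lemma}

\begin{proof}
A \emph{table} assigns to each context $c$ two sets $V_c^0,V_c^1\subseteq V(G)$, not necessarily disjoint, such that no vertex of $V_c^0$ is adjacent to a vertex of $V_c^1$. There are at most $4^{mg3^K}\le2^{6gm^{15}}$ tables.

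Given a table, a track $x$ and a link $e$, let $\Lambda_e(x)$ be the intersection of the sets $V_c^b$ over all contexts $c$ of link $e$ in which $x$ shows a letter $b\in\{0,1\}$. An empty intersection is understood to be $V(G)$. A labeled track \emph{obeys} the table if $v^e\in\Lambda_e(x)$ for every $e$.

Every feasible solution has a table that all its members obey. Indeed, for a context $c$ of link $e$, let $V_c^b$ consist of the labels $v^e$ of the members that show $b$ in $c$. An edge between $V_c^0$ and $V_c^1$ would put two members in one box of $\mathcal B$.

Fix a table. We bound the probability that a random labeled track obeys it. Call a vertex \emph{isolated in $\Lambda_e(x)$} if it belongs to $\Lambda_e(x)$ and has no neighbor there. These vertices form an independent set of $G$, so there are at most $m^\eta$ of them.

The labels define a rule $\phi$. For a context $c$ of link $e$, let $\phi(c)=1$ if $v^e\in V_c^0$, and let $\phi(c)=0$ otherwise. On link $e$, this rule depends only on $v^e$ and the table. We claim that if $v^e\in\Lambda_e(x)$ has a neighbor $v'\in\Lambda_e(x)$, then $x$ respects $\phi$ at link $e$. Let $c$ be a context of link $e$.
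\begin{itemize}
\item If $x$ shows $0$ in $c$, then $v^e\in V_c^0$, so $\phi(c)=1$.
\item If $x$ shows $1$ in $c$, then $v'\in V_c^1$. Its neighbor $v^e$ is therefore not in $V_c^0$, so $\phi(c)=0$.
\end{itemize}
The letter $*$ is never forbidden, and the claim follows.

Thus, if a labeled track obeys the table, there is a set $E\subseteq[g]$ such that
\begin{itemize}
\item[(i)] $x$ respects $\phi$ at every link in $E$, and
\item[(ii)] $v^e$ is isolated in $\Lambda_e(x)$ for every $e\notin E$.
\end{itemize}
Fix $E$ and condition on the labels $v^e$ with $e\in E$. This fixes $\phi$ on those links, so (i) has probability at most $\lambda^{K|E|}\le m^{-|E|}$ by Lemma~\ref{lem:norm}. If we condition also on $x$, the other labels remain independent and uniform, so (ii) has probability at most $m^{(\eta-1)(g-|E|)}$. Summing over $E$, the probability of obeying the table is at most
\[
\delta=\big(m^{-1}+m^{\eta-1}\big)^g\le2^gm^{(\eta-1)g}.
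\]
Apply Lemma~\ref{lem:sample} with one event for each table. With probability at least $7/8$,
\[
\opt\le6gm^{15}+2\delta n+3=O_d(m^{15+\eta g}).\qedhere
\]
\end{proof}

The bounds of Lemmas~\ref{lem:yes} and~\ref{lem:no} differ by a factor of
\[
\Omega_d\big(m^{g(1-2\eta)}\big)=\Omega_d\big(n^{(1-2\eta)g/(15+g)}\big).
\]
By~\eqref{eq:g}, and since $d\ge3$,
\[
\frac{g}{15+g}\ge1-\frac{45}{2d+41}>1-\frac{23}{d+21}.
\]
For a sufficiently small constant $\eta$, the gap therefore exceeds $\rho=n^{1-23/(d+21)}$ by a polynomial factor.

Suppose that a polynomial-time algorithm returns feasible solutions of expected size at least $\opt/\rho$. One run returns at least $\opt/(2\rho)$ points with probability at least $1/(2\rho)$. The best of $O(n)$ runs does so with probability at least $7/8$. The reduction takes polynomial time for fixed $d$, so we could distinguish the two cases of Theorem~\ref{thm:hz} in polynomial time with probability at least $3/4$. This implies $\mathsf{NP}\subseteq\mathsf{BPP}$ and proves Theorem~\ref{thm:hard}.

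\end{document}
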